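# The exact trade-off between accuracy and stability in approximation from equispaced samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** The impossibility theorem of Platte, Trefethen and Kuijlaars says that fast approximation of analytic functions from $n$ equispaced samples must be ill-conditioned. We determine the smallest condition number compatible with a given accuracy, over all linear and nonlinear methods and for every simply connected domain of analyticity. In and somewhat beyond the root-exponential range, it is asymptotic to a universal function of one scaling variable. This gives the best convergence rate of a stable method. In the exponential range, its growth rate is given by a constrained extremal problem for Green potentials, also for general nodes. On cubes the growth rate does not depend on the dimension. Stable quadrature breaks the root-exponential barrier: its optimal error is $\exp(-(c+o(1))\sqrt{n\log n})$, and we find $c$.

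## 1. Introduction

Let $I=[-1,1]$, and let $\Omega\ne\mathbb C$ be a simply connected domain containing $I$. Write $\|\cdot\|_S$ for the supremum norm on a set $S$. Given a finite set $X\subset I$, a *method* is any map $\mathcal R:\mathbb C^X\to C(I)$. Its error is
$$\operatorname{err}\mathcal R=\sup\{\|f-\mathcal R(f|_X)\|_I:\ f\in H^\infty(\Omega),\ \|f\|_\Omega\le1\}.$$
Its condition number $\operatorname{cond}\mathcal R$ is its Lipschitz constant for the supremum norms. This equals the supremum of the local condition numbers used in [14]. The trade-off between accuracy and stability is the function
$$\kappa_X(\varepsilon)=\inf\{\operatorname{cond}\mathcal R:\ \operatorname{err}\mathcal R\le\varepsilon\}.$$
We write $\kappa_n$ when $X=E_n$, the grid of $n$ equispaced points including $\pm1$.

### Previous results

For $d<n$, let $B(d,n)$ be the maximum of $\|P\|_I/\|P\|_{E_n}$ over nonzero polynomials of degree at most $d$. Coppersmith and Rivlin [5] showed that $\log B(d,n)$ has order $d^2/n$. We shall use their upper bound in the form
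$$\log B(d,n)\le C(1+d^2/n).\tag{1.1}$$
Rakhmanov [15, 16] introduced constrained equilibrium measures into the subject and proved pointwise bounds. Kuijlaars [10] proved that, for $0<\alpha<1$,
$$\tfrac1n\log B(\lfloor\alpha n\rfloor,n)\to\tfrac12\big[(1+\alpha)\log(1+\alpha)+(1-\alpha)\log(1-\alpha)\big].$$
This is the exact instability rate of one method, polynomial least squares.

For arbitrary methods, Platte, Trefethen and Kuijlaars [14] deduced from [5] that error $e^{-cn^\gamma}$, with $\frac12<\gamma\le1$, forces a condition number of at least $e^{c'n^{2\gamma-1}}$ for some $c'>0$. Adcock, Platte and Shadrin [1] extended this to Jacobi-distributed nodes and showed that least squares attains the best power of $n$ for stable methods. Adcock and Shadrin [2] treated convergence down to a fixed tolerance. See [9] for a survey of methods.

These results leave the constant in the exponent of $\kappa_n(\varepsilon)$ undetermined. To my knowledge, it has not been found for any domain.

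### New results

Let $u$ be the harmonic measure of $\partial\Omega$ in $\Omega\setminus I$, extended by $0$ on $I$. Define
$$a_\pm=\lim_{t\downarrow0}\frac{u(\pm(1+t))}{\sqrt{2t}},\qquad a=\max(a_-,a_+).$$
The limits exist and are positive (Section 5). For the Bernstein ellipse with parameter $\varrho$, we have $a=1/\log\varrho$.

Put $p(\zeta)=|\operatorname{Im}\sqrt\zeta|$. For $\tau\ge0$, let $\mathcal E_\tau$ be the space of entire functions $F$ for which $Fe^{-2\tau p}$ is bounded. Set
$$\mathcal F_\tau=\{F\in\mathcal E_\tau:\ |F(k)|\le1\text{ for }k=0,1,2,\dots\},\qquad \Phi(\tau)=\sup_{F\in\mathcal F_\tau}\|F\|_{[0,\infty)}.$$

**Theorem 1 (universal law).** *The function $\Phi$ is an increasing homeomorphism of $[0,\infty)$ onto $[1,\infty)$. With absolute constants,*
$$\Phi(\tau)\asymp\frac{e^{\tau^2/2}}{(1+\tau)\log(2+\tau)}.\tag{1.2}$$
*Let $\tau=a\log(1/\varepsilon)/\sqrt n$. Uniformly for $\varepsilon\le1/n$ and $\tau\le n^{1/400}$,*
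$$\kappa_n(\varepsilon)=\big(1+O(n^{-1/80})\big)\,\Phi(\tau).\tag{1.3}$$
*In particular, for fixed $\kappa>1$, the least error of a method with condition number at most $\kappa$ is*
$$\exp\Big(-\big(\Phi^{-1}(\kappa)/a+o(1)\big)\sqrt n\Big).$$
*Also, $B(d,n)=(1+O(n^{-1/80}))\Phi(d/\sqrt n)$ for $d\le n^{1/2+1/400}$.*

For higher accuracy we allow general nodes. Let $g$ be the Green function of $\Omega$, and write $G\mu(z)=\int g(z,y)\,d\mu(y)$. Call a measure $\sigma$ on $I$ *Hölder* if $\sigma(J)\le C|J|^\beta$ for some $C,\beta>0$ and all intervals $J$. For a Hölder probability measure $\sigma$, put $r_*=\min_IG\sigma$ and
$$\Psi(r)=\min\Big\{\max_IG\mu-r:\ 0\le\mu\le\sigma,\ G\mu\ge r\text{ on }I\Big\},\qquad0\le r\le r_*.\tag{1.4}$$

**Theorem 2 (exponential range).** *Fix $\sigma$, $A>0$ and $0<r_1<r_*$. Let $X\subset I$ consist of $n$ points with mutual distances at least $n^{-A}$, and put $\Delta=\sup_J|\#(X\cap J)-n\sigma(J)|$, over all intervals $J$. If $\Delta\log n/n$ is sufficiently small, then*
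$$\log\kappa_X(e^{-nr})=n\Psi(r)+O(\Delta\log n)\qquad\text{uniformly for }\tfrac{\log2}{n}\le r\le r_1.$$
*Moreover, $\kappa_X(e^{-nr})=\infty$ for $r>r_*+C\Delta\log n/n$.*

Equispaced nodes and the Jacobi-distributed nodes of [1] have $\Delta=O(1)$. The bound is attained by an explicit linear method, which discards some samples and interpolates the rest.

In the next two theorems, $\Psi$ and $r_*$ refer to $d\sigma=dx/2$, and $r_1<r_*$ is fixed. The first combines all ranges in one formula. It determines $\kappa_n$ up to a power of its own logarithm.

**Theorem 3 (sharp impossibility theorem).** *Uniformly for $(\log2)/n\le r\le r_1$,*
$$\log\kappa_n(e^{-nr})=n\Psi(r)+O\big(\log(2+nr^2)\big).$$
*The function $\Psi$ is convex, and $\Psi(r)\sim a^2r^2/2$ as $r\to0$.*

**Theorem 4 (cubes).** *Fix $k\ge1$. Define $\kappa_n^{(k)}$ as above, with $I^k,\Omega^k,E_n^k$ in place of $I,\Omega,E_n$. In the same range of $r$,*
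$$\log\kappa^{(k)}_n(e^{-nr})=n\Psi(r)+O(\log n).$$

A tensor product of optimal one-dimensional methods would give $kn\Psi(r)$ instead.

Finally we consider quadrature. Positive rules on $E_n$ have maximal degree of exactness of order $\sqrt n$ [8, 18], which gives root-exponential convergence. Stable rules can do better.

**Theorem 5 (quadrature).** *Fix $w>2$. Let $q_n$ be the least worst-case error, over the unit ball of $H^\infty(\Omega)$, of a rule $\int_If\approx\sum_{x\in E_n}w_xf(x)$ with complex weights satisfying $\sum|w_x|\le w$. Then*
$$\log\frac1{q_n}=\frac{\sqrt{2n\log n}}{a}\Big(1+O\Big(\frac{\log\log n}{\log n}\Big)\Big).$$

Throughout, $n$ is sufficiently large. Constants may depend on $\Omega,\sigma,A,r_1,k,w$, and those in Section 4 are absolute. The small powers of $n$ in Theorem 1 have not been optimized. I do not have a closed form for $\Phi$.

## 2. Duality

For $L\ge0$, call $f\in H^\infty(\Omega)$ *$L$-admissible* if $\|f\|_\Omega\le e^L$ and $\|f\|_X\le1$. Let
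$$K(L)=\sup\{\|f\|_I:\ f\text{ is }L\text{-admissible}\}\ge1.$$
The following lemma is the usual duality of optimal recovery [12].

**Lemma 2.1.** *Every method satisfies $K(L)\le\operatorname{cond}\mathcal R+e^L\operatorname{err}\mathcal R$. For every $L$, some linear method satisfies $\operatorname{cond}\mathcal R\le K(L)$ and $\operatorname{err}\mathcal R\le2e^{-L}K(L)$.*

*Proof.* For the first claim, apply $\mathcal R$ to $\pm e^{-L}f$ with $f$ admissible, and use the triangle inequality.

For $x\in I$ we have $|f(x)|\le K(L)\max(\|f\|_X,e^{-L}\|f\|_\Omega)$. The Hahn–Banach theorem in $\ell^\infty(X)\oplus H^\infty(\Omega)$ therefore gives
$$f(x)=\sum_{y\in X}w_y(x)f(y)+\Lambda_x(f),\qquad\sum_y|w_y(x)|+e^L\|\Lambda_x\|\le K(L).$$
Use these weights at the points of a fine mesh of $I$, and interpolate linearly in between. The unit ball of $H^\infty(\Omega)$ is equicontinuous on $I$, so the additional error can be made arbitrarily small. ∎

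Taking $L=0$ gives $\kappa_X(\varepsilon)\ge1-\varepsilon$.

## 3. The exponential range

Fix a conformal map $\varphi$ of $\Omega$ onto the unit disc. For a finite set $Y\subset I$ with counting measure $\nu_Y$, put
$$B_Y(z)=\prod_{y\in Y}\frac{\varphi(z)-\varphi(y)}{1-\overline{\varphi(y)}\varphi(z)},\qquad\text{so that }|B_Y|=e^{-G\nu_Y}.$$
Green potentials of measures on $I$ tend to $0$ as $|\varphi(z)|\to1$. We use this whenever we apply the maximum principle.

For $0<h\le\frac12$, let $G_h$ denote the potential with the continuous kernel
$$g_h(z,y)=g(z,y)-\log^+\frac h{|z-y|}.$$
Then
$$G\mu(z)-G_h\mu(z)=\int_0^h\mu\{y:|y-z|<t\}\,\frac{dt}t\tag{3.1}$$
and
$$|B_Y(z)|=e^{-G_h\nu_Y(z)}\prod_{y\in Y}\min(1,|z-y|/h).\tag{3.2}$$
Fix a compact neighbourhood $U\subset\Omega$ of $I$. For $z\in U$, the supremum and total variation of $g_h(z,\cdot)$ on $I$ are $O(\log(1/h))$. Integration by parts gives
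$$\|G_h\mu-G_h\nu\|_U\le C\log(1/h)\,\sup_J|\mu(J)-\nu(J)|.\tag{3.3}$$

If $\sigma$ is Hölder, (3.1) tends to $0$ with $h$, uniformly in $z$ and in $0\le\mu\le\sigma$. So these potentials are continuous, and $\mu\mapsto G\mu|_I$ is continuous from the weak$^*$ topology to $C(I)$. In particular, the minimum in (1.4) exists.

The next lemma concerns a Green version of the constrained equilibrium problem of [6, 15]. See [3] for a related problem for rational functions.

**Lemma 3.1.** *Let $\sigma$ be Hölder and $s\ge0$. There is a measure $0\le\mu\le\sigma$ whose potential $V_{\sigma,s}=G\mu$ is at most $s$ in $\Omega$ and equals $s$ on $\operatorname{supp}(\sigma-\mu)$. It has the following properties.*

1. *If $0\le\nu\le\sigma$ and $G\nu\le s$ on $I$, then $G\nu\le V_{\sigma,s}$.*
2. *If $\sigma'$ is also Hölder, then $\|V_{\sigma,s}-V_{\sigma',s}\|_I\le2\|G\sigma-G\sigma'\|_I$.*

*Proof.* Minimize $\int G\mu\,d\mu-2s\mu(I)$ over $0\le\mu\le\sigma$. A minimizer satisfies $\int(G\mu-s)\,d(\nu-\mu)\ge0$ for every competitor $\nu$. Hence $\mu\{G\mu>s\}=0$ and $(\sigma-\mu)\{G\mu<s\}=0$. Continuity and the maximum principle give the first assertion.

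For (1), $G\mu-G\nu$ is nonnegative on $\operatorname{supp}(\sigma-\mu)$ and superharmonic elsewhere. So it is nonnegative.

For (2), put $\lambda=\sigma-\mu$, $\lambda'=\sigma'-\mu'$ and $\delta=\|G\sigma-G\sigma'\|_I$. On $\operatorname{supp}\lambda$,
$$G\lambda=G\sigma-s\le G\sigma'-s+\delta\le G\lambda'+\delta.$$
By the maximum principle, $G\lambda\le G\lambda'+\delta$ everywhere. Exchanging the two measures gives $|G\lambda-G\lambda'|\le\delta$, and (2) follows. ∎

Let $\sigma$ and $X$ be as in Theorem 2, and put $\rho(s)=\min_IV_{\sigma,s}$. Note that $\Delta\ge1$.

**Proposition 3.2.** *Uniformly for $L\ge0$,*
$$\log K(L)=L-n\rho(L/n)+O(\Delta\log n).$$

*Proof.* Write $X=\{x_1<\dots<x_n\}$, and take $h=n^{-A-4-1/\beta}$. Choose closed intervals $J_j\subset I$ of length $h$ with $x_j\in J_j$. They are disjoint. Let $\sigma_X$ have density $1/h$ on their union. Put $V=V_{\sigma_X,L}=G\mu$ and $v=\min_IV$.

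By (3.1) and (3.3), $\|G\sigma_X-nG\sigma\|_I=O(\Delta\log n)$. Since $V_{n\sigma,L}=nV_{\sigma,L/n}$, Lemma 3.1(2) gives
$$v=n\rho(L/n)+O(\Delta\log n).$$
It remains to prove that $\log K(L)=L-v+O(\log n)$.

By (3.1), $|V-G_h\mu|\le2$. We also have
$$|V(x)-V(x')|\le C\qquad(x,x'\in I,\ |x-x'|\le2h).\tag{3.4}$$
Indeed, the interval $J_j$ of the node nearest to $x$ contributes $O(1)$ to $G_h\mu(x)-G_h\mu(x')$. Each other interval contributes $O(hn^A)$.

We now round $\mu$ to a subset of $X$. Put $m_j=\mu(J_j)\in[0,1]$ and
$$Y=\{x_j:\ \lfloor m_1+\dots+m_j\rfloor>\lfloor m_1+\dots+m_{j-1}\rfloor\}.$$
Then $|\nu_Y(J)-\mu(J)|\le4$ for all intervals $J$, so
$$\|G_h\nu_Y-V\|_I\le C\log n.\tag{3.5}$$

*Lower bound.* If $x_j\notin Y$, then $m_j<1$. Thus $J_j$ meets $\operatorname{supp}(\sigma_X-\mu)$, and (3.4) gives $V(x_j)\ge L-C$. By (3.2) and (3.5), $f=n^{-C}e^LB_Y$ is $L$-admissible for a suitable $C$.

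Within $2h$ of a minimum point of $V$ there is a point $x'\in I$ with $\operatorname{dist}(x',X)\ge h$. By (3.2), (3.4) and (3.5), $|f(x')|\ge n^{-C'}e^{L-v}$.

*Upper bound.* Define the interpolant
$$\mathcal R_Yf(x)=\sum_{y\in Y}f(y)\frac{B_Y(x)\,\varphi'(y)}{B_Y'(y)\,(\varphi(x)-\varphi(y))}.$$
Cauchy's formula for $f/B_Y$ in the disc coordinate gives, for $x\in I$,
$$|f(x)-\mathcal R_Yf(x)|\le\frac{|B_Y(x)|}{1-|\varphi(x)|}\|f\|_\Omega\le n^Ce^{-v}\|f\|_\Omega.$$
By (3.2), for $y\in Y$,
$$|B_Y'(y)|=h^{-1}e^{-G_h\nu_Y(y)},\qquad\frac{|B_Y(x)|}{|x-y|}\le h^{-1}e^{-G_h\nu_Y(x)}.$$
Since $v\le V\le L$ on $I$, (3.5) gives $\|\mathcal R_Yf\|_I\le n^Ce^{L-v}\|f\|_X$. Hence $K(L)\le2n^Ce^{L-v}$. ∎

The method $\mathcal R_Y$ resembles mock-Chebyshev interpolation [4]. Here the subset is selected by the constrained Green equilibrium measure.

**Proof of Theorem 2.** By (1.4), $\Psi$ is finite, nonnegative and convex, with $\Psi(0)=0$. It is therefore nondecreasing, superadditive, and Lipschitz on $[0,(r_1+r_*)/2]$.

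We claim that $\rho(r+\Psi(r))=r$. Lemma 3.1(1), applied to a minimizer in (1.4), gives "$\ge$". If the inequality were strict, a slightly smaller multiple of the measure in Lemma 3.1 would improve on that minimizer.

Thus, with $E=C\Delta\log n\ge1$ for a suitable $C$, Proposition 3.2 gives
$$|\log K(L_t)-n\Psi(t)|\le E,\qquad L_t=nt+n\Psi(t),\quad0\le t\le r_*.$$

For $t=r+2E/n$ we have $2e^{-L_t}K(L_t)\le e^{-nr}$. Lemma 2.1 gives $\kappa_X(e^{-nr})\le K(L_t)$.

For $t=r-2E/n\ge0$ we have $e^{L_t-nr}\le K(L_t)/2$. Lemma 2.1 gives $\kappa_X(e^{-nr})\ge K(L_t)/2$. If instead $r<2E/n$, then $n\Psi(r)=O(E)$, and the bound $\kappa_X\ge\frac12$ suffices.

The Lipschitz property of $\Psi$ now yields the asymptotic formula. The last assertion follows from $\rho\le r_*$ by letting $L\to\infty$ in Lemma 2.1 and Proposition 3.2. ∎

**A one-parameter formula.** Let $d\sigma=dx/2$. Suppose that $\Omega$ is bounded and that its horizontal sections are intervals centred on the imaginary axis, as for a Bernstein ellipse. Let $g_b$ be the Green function of $\Omega\setminus[-b,b]$, and let $\omega_b$ be the harmonic measure of $[-b,b]$ in that domain. Then
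$$\Psi(r)=\max_{0<b\le1}\frac{r-\frac12\int_{b<|y|<1}g_b(1,y)\,dy}{\omega_b(1)}-r\qquad(0<r<r_*).$$

To prove this, put $s=r+\Psi(r)$ and $V=V_{\sigma,s}=G\mu$. For continuous $v\in H^1_0(\Omega)$, let $\mathcal J(v)=\frac1{4\pi}\int|\nabla v|^2-\int v\,d\sigma$. Then
$$\mathcal J(v)-\mathcal J(V)=\frac1{4\pi}\int|\nabla(v-V)|^2+\int(s-v)\,d(\sigma-\mu).$$
So $V$ is the unique minimizer subject to $v\le s$. Steiner symmetrization does not increase $\mathcal J$, so $V$ is even on $I$ and nonincreasing on $[0,1]$. Hence $V(1)=r$, and $\{V=s\}\cap I=[-b_0,b_0]$, where $b_0>0$ because $\mu\ne\sigma$. The Riesz decomposition in $\Omega\setminus[-b,b]$ gives
$$r\le s\,\omega_b(1)+\frac12\int_{b<|y|<1}g_b(1,y)\,dy,$$
with equality at $b=b_0$. This is the stated formula.

## 4. The universal function

The error $O(\log n)$ in Theorem 2 is larger than the main term for stable methods. To treat them we study $\Phi$.

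The Phragmén–Lindelöf theorem, applied to $F(z^2)$, gives
$$|F(\zeta)|\le\|F\|_{[0,\infty)}\,e^{2\tau p(\zeta)}\qquad(F\in\mathcal E_\tau).\tag{4.1}$$
Since $2p(\zeta)^2=|\zeta|-\operatorname{Re}\zeta$, we have $p(\zeta+t)\le p(\zeta)$ for $t\ge0$. Thus $\mathcal F_\tau$ is invariant under $F\mapsto F(\cdot+1)$, and
$$\Phi(\tau)=\sup_{F\in\mathcal F_\tau}\|F\|_{[0,1]}.$$
Clearly $\Phi\ge1$, and $\Phi$ is nondecreasing. Every $z\ge0$ is within $\frac12$ of some $\sqrt k$, so Bernstein's inequality for $F(z^2)$ gives
$$\Phi(\tau)\le(1-\tau)^{-1}\qquad(0\le\tau<1).\tag{4.2}$$

### 4.1 Proof of (1.2)

By monotonicity it suffices to treat large $\tau$. The idea is to regard the nonnegative integers as the spectrum of a harmonic oscillator on a half-line. Let $y(\xi,\zeta)$ solve
$$y''+(4\zeta+3-\xi^2)y=0,\qquad y(0)=0,\quad y'(0)=1,$$
where primes denote $\xi$-derivatives. In terms of Kummer's function,
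$$y(\xi,\zeta)=\xi e^{-\xi^2/2}M(-\zeta,\tfrac32,\xi^2).$$
We use three classical facts.

**(a)** The functions $y_k=y(\cdot,k)$, $k=0,1,\dots$, are the odd Hermite functions. They form an orthogonal basis of $L^2(0,\infty)$, and
$$\|y_k\|_2^{-2}=\frac{2\,\Gamma(k+3/2)}{\Gamma(3/2)^2\,k!}\asymp\sqrt{k+1}.$$

**(b)** There is a continuous transformation kernel $\mathcal K$, independent of $z$, such that
$$y(\xi,z^2)=\frac{\sin2z\xi}{2z}+\int_0^\xi\mathcal K(\xi,t)\frac{\sin2zt}{2z}\,dt.$$
The kernel is $C^1$ because the potential $\xi^2-3$ is smooth. See [11, §1.2].

**(c)** Uniformly for $0\le x\le1$ and $t\ge1$, both $M(-x,\frac32,t)$ and its $t$-derivative have the form
$$-\frac{x\,\Gamma(3/2)}{\Gamma(1-x)}\,e^t\,t^{-x-3/2}\big(1+O(1/t)\big)+O(t).$$
See [13, §13.7(i)].

*Lower bound.* Put $F_\tau(\zeta)=y'(\tau,\zeta)$. Differentiating (b) shows that $F_\tau\in\mathcal E_\tau$.

We show that $|y_k'|\le1$ by Sonin's argument. The function $(y_k')^2+(4k+3-\xi^2)y_k^2$ starts at $1$ and has derivative $-2\xi y_k^2\le0$. Hence $|y_k'|\le1$ for $\xi^2\le4k+3$. Beyond that point, $y_ky_k'$ is nondecreasing and tends to $0$, so it is nonpositive. There
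$$\big((y_k')^2\big)'=2(\xi^2-4k-3)y_ky_k'\le0.$$
Thus $F_\tau\in\mathcal F_\tau$.

With $t=\tau^2$ we have $F_\tau=e^{-t/2}[(1-t)M+2t\,\partial_tM]$. By (c),
$$F_\tau(x)=-\frac{x\,\Gamma(3/2)}{\Gamma(1-x)}\,e^{\tau^2/2}\tau^{-2x-1}\big(1+O(\tau^{-2})\big)+O(1),\qquad0\le x\le1.\tag{4.3}$$
Taking $x=1/\log\tau$ gives the lower bound.

*Upper bound.* Let $F\in\mathcal F_\tau$. With $\operatorname{sinc}z=(\sin z)/z$, put
$$T=\tau+1/\tau,\qquad H(\zeta)=F(\zeta)\operatorname{sinc}^2(\sqrt\zeta/\tau).$$
The odd function $zH(z^2)$ has exponential type at most $2T$ and lies in $L^2(\mathbb R)$. By the Paley–Wiener theorem it is the sine transform of a function in $L^2(0,T)$. Inverting the Volterra operator in (b), we obtain $v\in L^2(0,T)$ with
$$H(\zeta)=\int_0^Tv(\xi)\,y(\xi,\zeta)\,d\xi.$$
Parseval's identity and (a) give
$$\|v\|_2^2=\sum_{k\ge0}\frac{|H(k)|^2}{\|y_k\|_2^2}\le C\sum_{k\ge0}\sqrt{k+1}\,\min(1,\tau^4/k^2)\le C\tau^3.$$
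For $0\le x\le1$, (c) and $T^2\le\tau^2+3$ give
$$\int_0^Ty(\xi,x)^2\,d\xi\le C\big(1+x^2e^{\tau^2}\tau^{-4x-5}\big).$$
By Cauchy–Schwarz,
$$|F(x)|\le C\big(\tau^{3/2}+xe^{\tau^2/2}\tau^{-2x-1}\big).$$
Since $x\tau^{-2x}\le1/\log\tau$, this proves (1.2). ∎

By (1.2), (4.1) and Montel's theorem, there is an *extremal pair*: a function $F\in\mathcal F_\tau$ and a point $x_0\in[0,1]$ with $|F(x_0)|=\Phi(\tau)$.

### 4.2 Strict monotonicity and continuity

We can choose an extremal pair with $0<x_0<1$. This is automatic if $\Phi(\tau)>1$, and otherwise we take $F=1$.

For small $\delta>0$, the function $q(\zeta)=\sin^4(\delta\sqrt\zeta)/\zeta$ has a unique maximum point $x_1\ge1$ on $[0,\infty)$ and tends to $0$ at infinity. The function
$$F(\zeta)\,q(\zeta+x_1-x_0)/q(x_1)$$
belongs to $\mathcal E_{\tau+2\delta}$. Its modulus is $\Phi(\tau)$ at $x_0$, and its supremum norm on the nonnegative integers is less than $1$. Hence $\Phi$ is strictly increasing.

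The next lemma localizes the Markov-inequality argument of Ehlich and Zeller [7].

**Lemma 4.1.** *There is an absolute constant $C_0$ with the following property. Let $x\in\mathbb R$, $R\ge2$ and $b\ge0$. Suppose $F$ is analytic and $|F|\le e^b$ in $|\zeta-x|<2R$, and $|F|\le1$ at the integers of $[x-R,x+R]$. If $\delta=C_0(b+\log R)^2/R\le1$, then $|F(x)|\le1+\delta$.*

*Proof.* Let $P$ be the Taylor polynomial at $x$ of degree $D=\lceil(b+\log R)/\log2\rceil$. On $J=[x-R,x+R]$ we have $|F-P|\le1/R$. Every point of $J$ is within $1$ of an integer in $J$. Markov's inequality therefore gives
$$\|P\|_J\le1+1/R+(D^2/R)\|P\|_J,$$
and the claim follows. ∎

**Lemma 4.2.** *If $T$ is sufficiently large, $0\le\tau'\le\tau\le T^{1/16}$ and $\tau-\tau'\le T^{-4}$, then*
$$\Phi(\tau)\le(1+CT^{-1/4})\,\Phi(\tau').$$

*Proof.* By (4.2) we may assume $\tau\ge2/T$. Then $\theta=(\tau'/\tau)^2\ge1-T^{-3}$. Take an extremal pair $(F,x_0)$ for $\tau$. We lower the type of $F$ by moving only its distant zeros.

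By (4.1) and Jensen's formula centred at $x_0$, the function $F$ has at most $C\tau\sqrt t$ zeros in $|\zeta|\le t$, for $t\ge1$. So we can choose $T'\in[T,2T]$ at distance at least $2$ from the modulus of every zero. Write $F=PQ$, where $P$ is the monic polynomial formed from the zeros in $|\zeta|<T'$. By Hadamard's theorem, $Q$ is a constant times a product of genus zero. Define
$$\widetilde F(\zeta)=P(\zeta)Q(\theta\zeta)=F(\theta\zeta)\frac{P(\zeta)}{P(\theta\zeta)}.$$
Then $\widetilde F\in\mathcal E_{\tau'}$.

On $[0,T']$, the zero count gives
$$|Q'/Q|\le\sum_{Q(z)=0}\frac1{|z|-T'}\le CT.$$
Since $x-\theta x\le2T^{-2}$ there, $|\widetilde F(x)|=e^{O(1/T)}|F(x)|$ for $0\le x\le T'$.

For $t\ge T'-1$ we have $|tP'(t)/P(t)|\le T'\deg P\le CT^2$. Hence $|\widetilde F(x)|\le e^{C/T}|F(\theta x)|$ for $x\ge T'$.

Finally, let $t\ge T-1$. On $|\zeta-t|<2\sqrt t$ we have $p(\zeta)\le2$, so $|F|\le\exp(CT^{1/8})$ there by (1.2) and (4.1). Lemma 4.1 with $R=\sqrt t$ gives $|F(t)|\le1+CT^{-1/4}$.

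Thus $|\widetilde F(k)|\le1+CT^{-1/4}$ for all integers $k\ge0$, while $|\widetilde F(x_0)|\ge e^{-C/T}\Phi(\tau)$. ∎

In particular $\Phi$ is continuous. This proves the assertions about $\Phi$ in Theorem 1.

## 5. Passing between the domain and the model problem

Let $X=E_n$, and set
$$N=n-1,\qquad\tau=\frac{aL}{\sqrt N},\qquad\eta=n^{-1/5},\qquad m=\lceil n^{1/50}\rceil.$$
Assume throughout this section that $\tau\le2n^{1/400}$. For every fixed $C$ and large $n$,
$$n^Ce^{C(1+\tau)^2}\le e^m.\tag{5.1}$$
Lemma 4.2 with $T=n^{1/20}$ gives
$$\Phi(\tau')=(1+O(n^{-1/80}))\Phi(\tau)\qquad(\tau'\ge0,\ |\tau'-\tau|\le\eta).\tag{5.2}$$

**Proposition 5.1.** *Uniformly in this range, $K(L)=(1+O(n^{-1/80}))\Phi(\tau)$.*

### 5.1 Preparations

We use the coordinate $\zeta=N(z+1)/2$ without renaming functions. The interval becomes $[0,N]$, and the nodes become its integers.

The function $u(-1+t^2)$ is positive and harmonic in a small upper half-disc, and it vanishes on the diameter. By reflection and Hopf's lemma,
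$$u(-1+t^2)=\sqrt2\,a_-\operatorname{Im}t+O(|t|^2),\qquad a_->0.$$
Consequently
$$Lu(\zeta)=2\frac{a_-}a\,\tau p(\zeta)+O(\tau)\qquad(|\zeta|\le3\sqrt n).\tag{5.3}$$
The corresponding statement holds at the right endpoint.

Let $f$ be $L$-admissible. A truncated Chebyshev series of degree $O(1+L)$ approximates $f$ within $1$ on $I$. So (1.1) gives $\|f\|_I\le e^{C(1+\tau)^2}$. By the two-constants theorem,
$$|f|\le e^{C(1+\tau)^2}e^{Lu}\quad\text{in }\Omega.\tag{5.4}$$

By the maximum principle, $u\le C\log|z+\sqrt{z^2-1}|$ near $I$, in the original coordinate. The gradient of this logarithm has modulus $|z^2-1|^{-1/2}$. Hence, if $x\in[0,N]$ has distance $d\ge16$ from $\{0,N\}$, then $Lu\le C\tau$ on $|\zeta-x|<2\sqrt d$. Lemma 4.1 and (5.4) give
$$|f(x)|\le1+C\frac{((1+\tau)^2+\log n)^2}{\sqrt d},\tag{5.5}$$
provided the right side is at most $2$.

We localize near the endpoint with the multiplier
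$$S(\zeta)=\operatorname{sinc}^{2m}(\eta\sqrt\zeta/m)\in\mathcal E_\eta.$$
It satisfies $\max(0,1-\eta^2x)\le S(x)\le1$ for $x\ge0$. Since $|\operatorname{sinc}z|\le e^{|\operatorname{Im}z|}/|z|$ and $\eta n^{1/4}/m\to\infty$,
$$|S(\zeta)|\le e^{-2m}e^{2\eta p(\zeta)}\qquad(|\zeta|\ge\sqrt n/2).\tag{5.6}$$

Hermite's interpolation formula then lets us cut off a function analytically.

**Lemma 5.2.** *Let $\sqrt n\le R\le2\sqrt n$. Let $W$ be analytic in a domain $D$ containing the disc $|\zeta|\le R+1/n$, and let $H$ be analytic near that disc. Suppose $W$ has no zeros on $\mathcal A=\{||\zeta|-R|\le1/n\}$. Then there is an analytic function $\widetilde H$ on $D$ with*
$$\big|\widetilde H-\mathbf 1_{\{|\zeta|\le R\}}H\big|\le n^2\,\|H/W\|_{\mathcal A}\,|W|\quad\text{on }D.$$

*Proof.* Put
$$\widetilde H(\zeta)=\frac1{2\pi i}\oint_{|t|=R}\frac{W(t)-W(\zeta)}{t-\zeta}\,\frac{H(t)}{W(t)}\,dt.$$
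Move the contour to radius $R+1/n$ if $|\zeta|\le R$, and to radius $R-1/n$ otherwise. The term containing $W(t)$ gives $\mathbf 1_{\{|\zeta|\le R\}}H(\zeta)$. In the other term, use $|t-\zeta|\ge1/n$. ∎

### 5.2 The upper bound in Proposition 5.1

Let $f$ be $L$-admissible. By (5.5), $|f|\le1+O(n^{-1/80})$ at the points of $[0,N]$ with distance at least $n^{1/5}$ from the endpoints. Both endpoints are treated alike, so consider $0\le x\le n^{1/5}$.

Take $H=fS$, $D=\mathbb C$ and $W(\zeta)=\cos(2(\tau+\eta)\sqrt\zeta)$. Choose $R\in[\sqrt n,2\sqrt n]$ with $2(\tau+\eta)\sqrt R\in\pi\mathbb Z$, which is possible because $\eta n^{1/4}\to\infty$. On $\mathcal A$, the argument of the cosine has distance at least $1$ from the zeros of the cosine. Hence $|W|\ge ce^{2(\tau+\eta)p}$ on $\mathcal A$.

By (5.1), (5.3), (5.4) and (5.6), $n^2\|H/W\|_{\mathcal A}\le e^{-m}$. Lemma 5.2 gives $\widetilde H\in\mathcal E_{\tau+\eta}$ with $|\widetilde H(k)|\le1+e^{-m}$ for all integers $k\ge0$. Therefore
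$$|f(x)|S(x)\le(1+e^{-m})\Phi(\tau+\eta)+e^{-m}.$$
Since $S(x)\ge1-n^{-1/5}$, the upper bound follows from (5.2).

### 5.3 The lower bound in Proposition 5.1

After a reflection, we may assume that $a_-=a$.

**Lemma 5.3.** *Let $H$ be entire, with $|H|\le2\Phi(\tau)e^{-2m}e^{2\tau p}$ for $|\zeta|\ge\sqrt n-1$. Then there are $R\in[\sqrt n,2\sqrt n]$ and $f\in H^\infty(\Omega)$ such that*
$$\|f\|_\Omega\le e^L,\qquad|f-\mathbf 1_{[0,R]}H|\le e^{-m}\quad\text{on }[0,N].$$

*Proof.* We first work in the original coordinate. Write $1-u=G\mu_I$, where $\mu_I$ is a positive measure on $I$. Since $u\le C\operatorname{dist}(\cdot,I)^{1/2}$ near $I$, Jensen's formula gives $\mu_I(J)\le C|J|^{1/2}$.

For each integer $j$ with $1\le j\le L\mu_I(I)$, choose a point at which the distribution function of $L\mu_I$ equals $j$. Let $Y$ be the set of these $O(L)$ points, and put $W=e^LB_Y$. Then $|W|\le e^L$ on $\Omega$. Equations (3.1)–(3.3) with $h=n^{-2}$ give
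$$|W|\le n^C\ \text{ on }I,\qquad|W(z)|\ge n^{-C}e^{Lu(z)}\ \text{ if }z\in U,\ \operatorname{dist}(z,Y)\ge n^{-2}.$$

Return to the coordinate $\zeta$. Choose $R\in[\sqrt n,2\sqrt n]$ at distance at least $2/n$ from $Y$. The lower bound for $|W|$ then holds on $\mathcal A$. By (1.2), (5.1) and (5.3), Lemma 5.2 gives an analytic function $f$ on $\Omega$ with
$$|f-\mathbf 1_{\{|\zeta|\le R\}}H|\le n^{-C}e^{-m}|W|.$$
This proves the estimate on $[0,N]$. It also gives $|f|\le e^L$ outside the disc $|\zeta|\le R$, and the maximum principle gives the same bound inside. ∎

If $\tau\le\eta$, the lower bound follows from $K(L)\ge1$ and (4.2). Otherwise, take an extremal pair $(F,x_0)$ for $\tau-\eta$. By (4.1) and (5.6), Lemma 5.3 applies to $H=FS$. The function $f/(1+e^{-m})$ is then $L$-admissible, and
$$|f(x_0)|\ge(1-\eta^2)\Phi(\tau-\eta)-e^{-m}.$$
Together with (5.2), this proves Proposition 5.1. ∎

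## 6. Proofs of Theorems 1, 3, 4 and 5

**Proof of Theorem 1.** Put $\ell=\log(1/\varepsilon)\ge\log n$ and $L_+=\ell+n^{1/100}$. By Proposition 5.1 and (1.2), $\log K(L_+)=O(n^{1/200})$. Hence $2e^{-L_+}K(L_+)\le\varepsilon$. Lemma 2.1 gives
$$K(\ell-\log n)-\frac1n\le\kappa_n(\varepsilon)\le K(L_+).$$
For both values of $L$, the number $aL/\sqrt N$ is within $\eta$ of $a\ell/\sqrt n$. So (1.3) follows from Proposition 5.1 and (5.2). The formula for the least error follows because $\Phi$ is an increasing homeomorphism.

For the assertion about $B=B(d,n)$, let $\Omega$ be the Bernstein ellipse with parameter $e$, so that $a=1$. Polynomials of degree at most $d$ satisfy $\|P\|_\Omega\le e^d\|P\|_I$. Hence $B\le K(d+\log B)$, where $\log B=O(n^{1/200})$ by (1.1).

If $d\ge\log n$, truncating Chebyshev series at degree $d$ gives
$$K(d-\log n)\le(1+2/n)B+2/n.$$
If $d<\log n$, use $B\ge1$ and (4.2) instead. Proposition 5.1 and (5.2) complete the proof. ∎

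**Proof of Theorem 3.** Convexity was shown in Section 3. We find the behaviour of $\Psi$ at $0$ by comparing Theorems 1 and 2 where both apply. For small $r$, take $n=\lceil r^{-2-1/200}\rceil$ and $\varepsilon=e^{-nr}$. Then $\varepsilon\le1/n$ and $ar\sqrt n\le n^{1/400}$. The two theorems give $n\Psi(r)=na^2r^2/2+O(\log n)$. Therefore
$$\Psi(r)=\tfrac12a^2r^2+O(r^{2+1/250}).\tag{6.1}$$

Now let $n$ and $r$ be as in the theorem, and put $\tau=ar\sqrt n$. If $\tau\ge n^{1/2000}$, then $\log n=O(\log(2+nr^2))$, and Theorem 2 gives the result.

If $\tau<n^{1/2000}$, then (6.1) gives $n\Psi(r)=\tau^2/2+O(1)$. When $e^{-nr}\le1/n$, the result follows from Theorem 1. Otherwise $\tau=o(1)$, and
$$\tfrac12\le\kappa_n(e^{-nr})\le\kappa_n(1/n)=O(1).\qquad∎$$

**Proof of Theorem 4.** The lower bound follows from Theorem 2 by considering functions of one variable.

For the upper bound we use Smolyak's construction [17]. Let $\ell=\lceil nr+(k+1)\log n\rceil$. For $1\le i\le\ell$, the proof of Theorem 2, with a slightly larger $r_1$, supplies linear methods $\mathcal R_i$ with
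$$\operatorname{err}\mathcal R_i\le e^{-i},\qquad\operatorname{cond}\mathcal R_i\le n^Ce^{n\Psi(i/n)}.$$
Put $\mathcal R_0=0$, let $\mathcal R_{\ell+1}$ be restriction to $I$, and set $D_i=\mathcal R_i-\mathcal R_{i-1}$. Each $D_i$ has norm at most $2e^{1-i}$ from $H^\infty(\Omega)$ to $C(I)$. Each value $D_if(x)$ is a finite combination of values of $f$. Applying the operators one variable at a time therefore shows that norm bounds multiply under tensor products.

Restriction to $I^k$ is the sum of $D_{i_1}\otimes\dots\otimes D_{i_k}$ over $1\le i_1,\dots,i_k\le\ell+1$. Let $\mathcal R$ be the sum of the terms with $i_1+\dots+i_k\le\ell$. It uses only samples on $E_n^k$. The omitted terms give
$$\operatorname{err}\mathcal R\le(2e(\ell+1))^ke^{-\ell}\le e^{-nr}.$$
Since $\Psi$ is nondecreasing and superadditive, every retained term satisfies $\sum_j\Psi(i_j/n)\le\Psi(\ell/n)$. Hence
$$\operatorname{cond}\mathcal R\le n^{C'}e^{n\Psi(\ell/n)}\le n^{C''}e^{n\Psi(r)}.\qquad∎$$

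**Proof of Theorem 5.** We use the notation of Section 5. Integrals over $I$ are taken in the original coordinate.

*Existence of a good rule.* Choose $L$ so that $\tau^2=2\log n-12\log\log n$, and let $f$ be $L$-admissible. By Proposition 5.1 and (1.2), $\|f\|_I\le Cn/\log^6n$. By (5.5), $|f|\le1+o(1)$ except within $\log^5n$ grid spacings of the endpoints. Hence $|\int_If|\le2+o(1)$, uniformly in $f$.

Apply the Hahn–Banach argument of Lemma 2.1 to the functional $f\mapsto\int_If$. It gives a rule with $\sum|w_x|\le2+o(1)$ and error at most $3e^{-L}$. Thus $q_n\le3e^{-L}$.

*Lower bound.* Assume $a_-=a$. Put $\tau_0^2=2\log n+4\log\log n$, and now choose $L$ so that $\tau=\tau_0+\eta$. With the oscillator function $F_{\tau_0}$ of Section 4.1, define
$$H_0=F_{\tau_0}S,\qquad H(\zeta)=H_0(\zeta)-H_0(\zeta+1).$$
By (4.1) and (5.6), Lemma 5.3 applies to $H$. It gives $f$ with $\|f\|_\Omega\le e^L$ and $\|f\|_{E_n}\le3$. The integral of $H$ telescopes, so
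$$\frac N2\int_If=\int_0^1H_0-\int_R^{R+1}H_0+O(Ne^{-m}).$$
The last two terms are $o(1)$ by (5.1) and (5.6). By (4.3),
$$\Big|\int_0^1H_0\Big|\ge\frac{c\,e^{\tau_0^2/2}}{\tau_0\log^2\tau_0}\ge n\log n.$$
Thus $|\int_If|\ge\log n$. On the function $e^{-L}f$, every rule with $\sum|w_x|\le w$ has error at least $e^{-L}(\log n-3w)\ge e^{-L}$.

Both choices of $L$ satisfy $a^2L^2/n=2\log n+O(\log\log n)$. This proves the theorem. ∎
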